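# Dynamical Casimir Effect of a Single Mirror for Gaussian Boson Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an empty one-dimensional cavity with one randomly vibrating mirror is a Gaussian boson sampler that is hard to simulate, even approximately. No interferometer, second resonator or sequence of gates is needed. The motion can last just two cavity round trips, and it can be made arbitrarily slow by lasting longer. We treat the moving-mirror field theory with all its modes, and we bound every correction to the linearized dynamics. An efficient classical algorithm for sampling the created photons to inverse-polynomial total variation distance would collapse the polynomial hierarchy, assuming the Permanent-of-Gaussians Conjecture.

## Introduction

A mirror in nonuniform motion creates photons from the vacuum. This dynamical Casimir effect (DCE) was predicted by Moore for a cavity with a moving wall [1], and observed in a superconducting circuit [2]. Peropadre, Huh and Sabín [3] connected it to boson sampling [4]. They proposed two resonators with distinct spectra, coupled by a SQUID, in which a sequence of pump pulses builds the squeezers and beam splitters of a scattershot sampler [5]. They also suggested that a randomized DCE should itself be hard to simulate. Their analysis uses effective Hamiltonians with separately addressed mode pairs. It gives neither an error bound nor a hardness reduction for the randomized dynamics.

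The theory of Gaussian boson sampling (GBS) [6] has since advanced. Grier et al. [7] proved approximate hardness, under the conjectures of [4], for a sampler whose pair-creation matrix has independent Gaussian entries. For $n$ pairs it uses $\Theta(n^2)$ modes and $\Theta(n^4)$ independently set entries. That construction has been carried over to engineered dissipative dynamics [8]. The hiding property has been proved for Haar-random GBS [9], and linearly many modes have been treated under a different conjecture [10]. Koehler and Leung have proved the permanent anticoncentration conjecture [11].

These hardness results require a fully random network or coupling matrix. Simpler devices have been proposed, including trapped condensates [12]. The closest to ours is the circulant interferometer of van der Meer et al. [13], which has one random phase per mode. They give analytical and numerical evidence of hardness, with a cubic number of modes, but state that they could not prove the bound needed for a reduction.

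In this work we prove hardness for Moore's original system. Its spectrum is equidistant, so mode pairs cannot be addressed separately, and its pair-creation matrix is essentially a Hankel matrix. We obtain three results.

1. An error bound for the state produced by a multitone mirror motion, uniform in the number of modes and in the duration (Theorem 1).
2. A noise spectrum for which the photon statistics are permanents of a Gaussian Hankel matrix, up to a small total variation distance (Theorem 2).
3. A reduction from the Gaussian permanent problem of [4] to approximate sampling of these photons (Theorem 3).

At fixed accuracy of the permanent estimate, the reduction uses one waveform with $O(n^3\log n)$ tones. To our knowledge this is the first such reduction for the DCE, and the first for a boson sampler with only about one random parameter per mode.

## Methods

We set the wave speed to $1$ and the cavity length to $\pi$. Mode $j=1,2,\dots$ then has frequency $j$, and a round trip takes time $2\pi$. A massless field vanishes at $x=0$ and at the mirror $x=\pi+z(t)$. Here $z$ is smooth and compactly supported, with $|z|<\pi$ and $|z'|<1$. Following [1], write $\phi(t,x)=F(t-x)-F(t+x)$. The mirror imposes

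$$F(t+\pi+z(t))=F(t-\pi-z(t)).\tag{1}$$

Before the motion, $F$ equals

$$F_{\rm in}(u)=\sum_{k\ge1}\frac{a_ke^{-iku}+a_k^\dagger e^{iku}}{\sqrt{4\pi k}},$$

and the state is the vacuum of the $a_k$. Iterating (1) shows that after the motion $F(u)=F_{\rm in}(u+h(u))$, where $h$ is smooth and $2\pi$-periodic with $h'>-1$. The final annihilation operators are

$$b_j=\sqrt{4\pi j}\int_0^{2\pi}\frac{du}{2\pi}\,e^{iju}F_{\rm in}(u+h(u)).\tag{2}$$

A Bogoliubov transformation induced by a smooth circle diffeomorphism is unitarily implementable [14]. Hence the state, in the Fock space of the $b_j$, is

$$|B\rangle=\det(1-BB^\dagger)^{1/4}\exp\Big(\tfrac12\sum_{j,k}B_{jk}b_j^\dagger b_k^\dagger\Big)|0\rangle ,$$

where $B$ is symmetric and Hilbert–Schmidt, with $\|B\|<1$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The notation $\lesssim$ hides universal constants.

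The sampling task is to count the photons in every mode. Photons are found in modes $l_1,\dots,l_{2n}$, with occupation numbers $m_l$, with probability [6]

$$P=\det(1-BB^\dagger)^{1/2}\,\frac{|\operatorname{Haf}(B_{l_al_b})|^2}{\prod_l m_l!}.\tag{3}$$

These statistics depend on $B$ in a way that is stable for any number of modes.

**Lemma 1.** *If $\|B\|,\|B'\|\le1/2$, the photon distributions of $|B\rangle$ and $|B'\rangle$ satisfy*

$$\sum(\sqrt P-\sqrt{P'})^2\le4\|B-B'\|_2^2 .$$

*Proof.* The operators $c=(1-B'B'^\dagger)^{-1/2}(b-B'b^\dagger)$ are canonical and have vacuum $|B'\rangle$. Hence $\sum_jc_j^\dagger c_j\ge1-|B'\rangle\langle B'|$. On $|B\rangle$ we have $b|B\rangle=Bb^\dagger|B\rangle$, and the matrix $\langle b_jb_k^\dagger\rangle$ has norm $(1-\|B\|^2)^{-1}\le4/3$. Therefore

$$1-|\langle B'|B\rangle|^2\le\frac43\sum_j\Big\|\sum_k(B-B')_{jk}b_k^\dagger|B\rangle\Big\|^2\le\frac{16}{9}\|B-B'\|_2^2 .$$

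Finally, $\sum(\sqrt P-\sqrt{P'})^2\le2(1-|\langle B'|B\rangle|)\le2(1-|\langle B'|B\rangle|^2)$. ∎

## Results

We drive the mirror with finitely many odd harmonics:

$$z(t)=\chi(t)\,w(t),\qquad w(t)=\operatorname{Im}\sum_{s\ \rm odd}f_se^{-ist},\qquad \chi(t)=\frac{\theta(t)-\theta(t-2\pi K)}{K}.\tag{4}$$

Here $s\ge1$, $K$ is any positive integer, and $\theta$ is a fixed smooth step that equals $0$ for $t\le0$ and $1$ for $t\ge2\pi$. The motion lasts $K+1$ round trips, and $\sum_m\chi(t+2\pi m)=1$ by telescoping. We put $f_s=0$ for even $s$.

To first order, a tone $s$ creates pairs in all modes with $j+k=s$, with matrix

$$B^f_{jk}=\sqrt{jk}\,f_{j+k}.$$

This form is well known [15]. We need a bound on the remainder that stays small when many photons are created. For a frequency scale $M\ge1$, define

$$\|y\|_{(r)}=\max_{0\le i\le r}M^{1-i}\sup|y^{(i)}| .$$

**Theorem 1.** *There is a constant $\eta_0>0$ such that, for all $M,K\ge1$ and $\|w\|_{(3)}\le\eta\le\eta_0$, the mirror speed is $O(\eta/K)$ and*

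$$\|B-B^f\|_2\lesssim\eta^2\sqrt M .$$

*Proof.* We first estimate $h$ by tracing rays [16]. We then estimate $B$ from the two-point function, which is explicit in $h$ [17].

*Step 1: the ray map.* The Leibniz rule gives $\|z\|_{(3)}\lesssim\eta/K$, which includes the speed bound. For $\|e\|_{(2)}\le1$, the chain rule and the mean value theorem give

$$\|y\circ({\rm id}+e)\|_{(2)}\lesssim\|y\|_{(2)},\qquad \|y\circ({\rm id}+e)-y\|_{(2)}\lesssim\|y\|_{(3)}\|e\|_{(2)}.\tag{5}$$

Write (1) as $F(v)=F(v-2\pi+d(v))$, where $v=t+\pi+z(t)$ and $d(v)=-2z(t)$. Then

$$d'=-\frac{2z'}{1+z'},\qquad d''=-\frac{2z''}{(1+z')^3},$$

so $\|d\|_{(2)}\lesssim\eta/K$. With $d_0(v)=-2z(v-\pi)$, we also have the identity $d(v)=d_0(v+d(v)/2)$.

Let $u$ range over an interval of length $2\pi$ after the motion. Traced back through $m$ reflections, $u$ becomes $u-2\pi m+e_m(u)$, where $e_0=0$ and

$$e_{m+1}-e_m=d(u-2\pi m+e_m)=d_0\Big(u-2\pi m+\frac{e_m+e_{m+1}}2\Big).\tag{6}$$

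For large $m$, $e_m=h$. Both $d$ and $d_0$ are supported in the same interval of length $2\pi(K+1)$. So, as long as $|e_m|\le1$, at most $K+3$ values of $m$ contribute to (6) or to $d_0(u-2\pi m)$.

By the first forms of (5) and (6), each contributing step adds $O(\eta/K)$ to $\|e_m\|_{(2)}$. For small $\eta_0$, induction gives $\|e_m\|_{(2)}\lesssim\eta$ and $\|e_m\|_{(2)}\le1$ for all $m$. By the second forms, each such step differs from $d_0(u-2\pi m)$ by $O(\eta^2/K)$ in the same norm. Since the harmonics are odd,

$$\sum_md_0(u-2\pi m)=-2w(u-\pi)=2w(u).$$

Summing the steps gives

$$\|h\|_{(2)}\lesssim\eta,\qquad\|h-2w\|_{(2)}\lesssim\eta^2.\tag{7}$$

*Step 2: the second moments.* Put $\zeta=e^{iu}$, $\xi=e^{iv}$ and $\Delta y=(y(u)-y(v))/(\zeta-\xi)$. The symmetrized correlator of $F_{\rm in}$ is $-(4\pi)^{-1}\ln|\zeta-\xi|$. Replacing $u$ by $u+h(u)$, and likewise $v$, adds $-W/4\pi$ to it, where

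$$W=\ln|1+\Delta q|,\qquad q(u)=e^{iu}(e^{ih(u)}-1).$$

Let $\hat W(j,k)$ be the mean of $\zeta^j\xi^kW$ over the torus. Equation (2) gives

$$S_{jk}:=\langle b_jb_k\rangle=-\sqrt{jk}\,\hat W(j,k),\qquad N_{jk}:=\langle b_j^\dagger b_k\rangle=-\sqrt{jk}\,\hat W(-j,k).$$

The relation $b|B\rangle=Bb^\dagger|B\rangle$ implies $S=B+BN$. Since $\|B\|<1$,

$$\|B-B^f\|_2\le\|S-B^f\|_2+\|N\|_2.\tag{8}$$

Now let

$$q_0=2ie^{iu}w=\sum_s(f_s\zeta^{1-s}-\bar f_s\zeta^{1+s}),\qquad W_0=\operatorname{Re}\Delta q_0 .$$

For $m\ge1$,

$$\Delta\zeta^m=\sum_{a=0}^{m-1}\zeta^a\xi^{m-1-a},\qquad\Delta\zeta^{-m}=-\sum_{a=1}^m\zeta^{-a}\xi^{a-m-1}.\tag{9}$$

It follows that $\hat W_0(j,k)=-f_{j+k}$ and $\hat W_0(-j,k)=0$ for $j,k\ge1$. The function $E=W-W_0$ is symmetric in $u$ and $v$, and $|jk|\le(j^2+k^2)/2$. Parseval's identity, with normalized measure, therefore gives

$$\|S-B^f\|_2^2+\|N\|_2^2\le\sum_{j,k\in\mathbb Z}|jk||\hat E(j,k)|^2\le\|\partial_uE\|_{L^2}^2.\tag{10}$$

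*Step 3: the remainder.* Let $y=\sum_my_m\zeta^m$ be smooth. Comparing chords with arcs gives $\sup|\Delta y|\le\frac\pi2\sup|y'|$. The functions in (9) have distinct total degrees, so their $u$-derivatives are orthogonal. Hence

$$\|\partial_u\Delta y\|_{L^2}^2\le\sum_m|m|^3|y_m|^2\le\|y'\|_{L^2}\|y''\|_{L^2}\le M\|y\|_{(2)}^2 .$$

We have $q-q_0=e^{iu}[(e^{ih}-1-ih)+i(h-2w)]$. Thus (7) gives $\|q\|_{(2)}\lesssim\eta$ and $\|q-q_0\|_{(2)}\lesssim\eta^2$. In particular, $|\Delta q|\le1/2$ for small $\eta_0$. Finally,

$$\partial_uE=\operatorname{Re}\Big[\partial_u\Delta(q-q_0)-\frac{\Delta q\;\partial_u\Delta q}{1+\Delta q}\Big],$$

and both terms have $L^2$ norm $O(\eta^2\sqrt M)$. Equations (8) and (10) complete the proof. ∎

### A noisy mirror as a Gaussian boson sampler

#### The waveform

Odd tones pair an odd mode with an even mode, which turns hafnians into permanents. An exponential spectrum makes the weights in $B^f$ factor into a row weight and a column weight. We use both facts.

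Fix integers $n\ge1$ and $M\ge3$, the nominal number of pairs and the spectral width. Define probability distributions on the odd and on the even positive integers by

$$\mu_j=\frac{je^{-2j/M}}{Z_o}\quad(j\text{ odd}),\qquad\mu_k=\frac{ke^{-2k/M}}{Z_e}\quad(k\text{ even}).$$

The normalizations are $Z_e=1/(2\sinh^2(2/M))$ and $Z_o=Z_e\cosh(2/M)$. Both are of order $M^2$, so

$$\rho:=\max_l\mu_l\lesssim1/M .$$

For odd $s$, let $g_s$ be independent standard complex Gaussians. Let $\tilde g_s$ be $g_s$ with its real and imaginary parts rounded to the nearest multiple of $1/M$. The **noisy mirror** is the motion (4) with

$$f_s=\sqrt{\frac n{Z_oZ_e}}\;e^{-s/M}\,\tilde g_s\qquad\text{for odd }s\le\Lambda:=\lceil2M\ln M\rceil,\tag{11}$$

and no other tones. If a draw violates $|z|<\pi$ or $|z'|<1$, the mirror is left at rest. The waveform is known, and is the same in every run. We denote its exact photon distribution by $P$.

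#### The output distribution

Without rounding or truncation, $B^f$ would be the symmetric matrix $B^C$ whose only nonzero blocks are $C$ and $C^T$, where

$$C_{jk}=\sqrt{n\mu_j\mu_k}\;g_{j+k}\qquad(j\text{ odd},\ k\text{ even}).$$

When $\|C\|<1$, let $P_C$ be the photon distribution of $|B^C\rangle$. This is a bipartite sampler in the sense of [7], except that $C$ is a weighted Hankel matrix and its entries are not independent.

**Theorem 2.** *There is a constant $c_0$ with the following property. If $M\ge c_0n^2\ln^2M$, there is an event $\mathcal G$, depending only on $g$ and of probability $1-O(n^2/M)$, on which $\|C\|\le1/4$, the mirror speed is $O\big(K^{-1}\sqrt{n\ln M/M}\big)$, and*

$$\sum(\sqrt P-\sqrt{P_C})^2\lesssim\frac{n^2\ln^2M}{M}.\tag{12}$$

*In particular, $P$ and $P_C$ are then within total variation distance $O(n\ln M/\sqrt M)$.*

*Proof.* Let $\nu_s=\sum_{j+k=s}\mu_j\mu_k$, with $j$ odd and $k$ even. Then $\sum_s\nu_s=1$, $\nu_s\le\rho$, and $\operatorname{tr}CC^\dagger=n\sum_s\nu_s|g_s|^2$. This and Wick's formula give

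$$\mathbb E(\operatorname{tr}CC^\dagger-n)^2\le n^2\rho,\qquad \mathbb E\operatorname{tr}(CC^\dagger)^2=n^2\Big(\sum_{j\ \rm odd}\mu_j^2+\sum_{k\ \rm even}\mu_k^2\Big)\le2n^2\rho.\tag{13}$$

Since $\|C\|^4\le\operatorname{tr}(CC^\dagger)^2$, we have $\|C\|\le1/4$ except with probability $O(n^2/M)$.

Next, $\nu_s\lesssim s^3e^{-2s/M}/M^4$, so $\sum_{s>\Lambda}\nu_s\lesssim e^{-\Lambda/M}\le M^{-2}$. Rounding and truncation together therefore give $\mathbb E\|B^f-B^C\|_2^2\lesssim n/M^2$. Hence $\|B^f-B^C\|_2^2\le n/M$ except with probability $O(1/M)$.

Fix $r\le3$ and $t$. Before rounding, $w^{(r)}(t)$ is a centered Gaussian with variance $O(nM^{2r-3})$. By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $\Lambda$ is at most twice its maximum modulus on $8\Lambda$ equally spaced points. Rounding changes $w^{(r)}$ by $O(\sqrt n\,M^{r-2})$. A union bound over these points and over $r$ gives

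$$\|w\|_{(3)}\lesssim\sqrt{n\ln M/M},$$

except with probability $O(1/M)$.

Let $\mathcal G$ be the intersection of these three events. On $\mathcal G$, Theorem 1 gives the speed bound and $\|B-B^C\|_2\lesssim n\ln M/\sqrt M$. For large $c_0$ this norm is at most $1/4$, so Lemma 1 gives (12). The total variation bound follows by Cauchy–Schwarz. ∎

We record an outcome with $n$ odd and $n$ even photons as a list $y=(j_1,\dots,j_n;k_1,\dots,k_n)$, allowing repetitions. For any distribution, we divide the probability of an occupation pattern equally among its $(n!)^2/\prod_lm_l!$ lists. Equation (3) becomes

$$P_C(y)=\kappa_n\,\mu(y)\,D\,\frac{|\operatorname{Per}G|^2}{n!},\qquad G_{ab}=g_{j_a+k_b},\tag{14}$$

where

$$\mu(y)=\prod_a\mu_{j_a}\mu_{k_a},\qquad \kappa_n=\frac{e^{-n}n^n}{n!}\ge\frac1{3\sqrt n},\qquad D=e^n\det(1-CC^\dagger).$$

### Complexity of the single-mirror Dynamical Casimir Effect

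The entries of $G$ are independent only if all $n^2$ sums $j_a+k_b$ are distinct. The expected number of coincidences is of order $n^4/M$. We show that the permanent tolerates many coincidences, so that $M\gg n^3$ is enough to hide an arbitrary Gaussian instance in the waveform.

Let $X$ be an $n\times n$ matrix of independent standard complex Gaussians, and draw $y\sim\mu$ independently. For each value $s$ among the sums $j_a+k_b$, set $g_s=X_{ab}$ for the lexicographically first cell $(a,b)$ with that sum. Draw all other $g_s$ afresh. Conditionally on $y$, the $g_s$ are independent standard Gaussians. So $g$ has exactly the required law, and **it is independent of $y$**.

**Lemma 2.** *If $n^2\rho\le1/2$, this construction satisfies*

$$\mathbb E|\operatorname{Per}G-\operatorname{Per}X|^2\lesssim n!\,n^3/M .$$

*Proof.* We have $\mathbb E|\operatorname{Per}X|^2=n!$. We bound the cross term and $\mathbb E|\operatorname{Per}G|^2$ in turn.

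Two distinct cells have the same sum with probability at most $\rho$. For a fixed permutation $\sigma$, with probability at least $1-n^3\rho$, none of the cells $(a,\sigma a)$ shares its sum with any other cell. The monomial $\prod_aX_{a,\sigma a}$ then appears in $\operatorname{Per}G$. Given $y$, $\operatorname{Per}G$ is a polynomial in the $X_{ab}$ with nonnegative integer coefficients, and distinct monomials are orthogonal. Therefore

$$\mathbb E\big[\operatorname{Per}G\;\overline{\operatorname{Per}X}\big]\ge n!\,(1-n^3\rho).\tag{15}$$

Wick's formula and the exchangeability of the $k_a$ give

$$\mathbb E|\operatorname{Per}G|^2=n!\sum_{\sigma,\tau\in S_n}\Pr\big[\,j_a+k_a=j_{\sigma a}+k_{\tau a}\text{ for all }a\,\big].$$

A linear combination of these $n$ equations vanishes identically exactly when its coefficients are invariant under both $\sigma$ and $\tau$. The system therefore has rank $n-o$, where $o$ is the number of orbits of the group generated by $\sigma$ and $\tau$. It determines $n-o$ of the independent variables in terms of the others, so it holds with probability at most $\rho^{\,n-o}$.

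An orbit of size $l$ admits at most $(l!)^2$ choices for the restrictions of $\sigma$ and $\tau$. Summing over partitions into orbits, and then dropping the requirement that the orbits be disjoint, gives

$$\frac{\mathbb E|\operatorname{Per}G|^2}{n!}\le\exp\Big[\sum_{l=2}^n\binom nl(l!)^2\rho^{\,l-1}\Big]\le\exp\Big[2\sum_{l\ge2}(n^2\rho)^{l-1}\Big]\le e^{4n^2\rho}.$$

Here we used $\binom nl\,l!\le n^l$ and $l!\le2n^{l-2}$. Combining this with (15),

$$\frac{\mathbb E|\operatorname{Per}G-\operatorname{Per}X|^2}{n!}\le e^{4n^2\rho}-1+2n^3\rho\lesssim\frac{n^3}M. \qquad ∎$$

We now follow the counting strategy of Aaronson and Arkhipov [4]. Their problem $|\mathrm{GPE}|^2_\pm$ takes as input the Gaussian matrix $X$ and $\varepsilon,\delta\in(0,1)$. It asks for $|\operatorname{Per}X|^2$ to within $\pm\varepsilon\,n!$, with probability at least $1-\delta$, in time $\mathrm{poly}(n,1/\varepsilon,1/\delta)$.

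**Theorem 3.** *Fix any choice of $K=K(n,M)\ge1$. Suppose a classical randomized algorithm takes $n$, $M$, the coefficients $\tilde g_s$ and $\gamma>0$, and runs in time polynomial in $n$, $M$, $1/\gamma$ and the input length. Suppose its output distribution $Q$ has total variation distance at most $\gamma$ from $P$, on average over the waveform (11). Then $|\mathrm{GPE}|_\pm^2\in\mathsf{FBPP}^{\mathsf{NP}}$.*

*For a universal constant $c$, the algorithm is needed only at*

$$M=\Big\lceil c\Big(\frac n{\varepsilon\delta}\Big)^3\Big\rceil,\qquad\gamma=\frac{\varepsilon\delta}{200\sqrt n}.$$

*Proof.* For large $c$, this $M$ satisfies the hypotheses of Theorem 2 and Lemma 2. Given $X$, generate $y$ and the $\tilde g_s$ with $s\le\Lambda$ as above. For a distribution $R$, define $Y_R=R(y)/(\kappa_n\mu(y))$.

Stockmeyer's theorem [18] estimates any output probability of a polynomial-time sampler to inverse-polynomial relative error in $\mathsf{FBPP}^{\mathsf{NP}}$. Use it to obtain $\tilde Y$ with $|\tilde Y-Y_Q|\le\gamma Y_Q$, except with probability $\delta/10$. Output $n!\,\tilde Y$. The auxiliary sampling and arithmetic can be done with exponentially small error in polynomial time.

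*Error of the classical sampler.* Since $y\sim\mu$ is independent of $g$,

$$\mathbb E\,Y_Q\le\frac1{\kappa_n},\qquad \mathbb E|Y_Q-Y_P|=\frac1{\kappa_n}\,\mathbb E_g\sum_y|Q(y)-P(y)|\le\frac{2\gamma}{\kappa_n}.$$

By Markov's inequality, the probability that counting succeeds and $|\tilde Y-Y_P|>\varepsilon/2$ is at most $6\gamma/(\varepsilon\kappa_n)<\delta/10$.

*Error of the physical model.* Put

$$x=\frac{|\operatorname{Per}X|}{\sqrt{n!}},\qquad x_G=\frac{|\operatorname{Per}G|}{\sqrt{n!}},\qquad t=\frac{\varepsilon\sqrt\delta}{60}.$$

Since $\mathbb Ex^2=1$, we have $x\le\sqrt{10/\delta}$ except with probability $\delta/10$. We also exclude the following four events.

1. The event $\mathcal G$ fails. This has probability $O(n^2/M)$.
2. $\mathcal G$ holds and $|\sqrt{Y_P}-\sqrt{Y_{P_C}}|>t$. By (12) and the independence of $y$ and $g$, this has probability $O\big(n^{5/2}\ln^2M/(Mt^2)\big)$.
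3. $|x_G-x|>t$. By Lemma 2, this has probability $O\big(n^3/(Mt^2)\big)$.
4. $\mathcal G$ holds and $|\ln D|>\varepsilon\delta/240$. On $\mathcal G$, $|\ln D|\le|n-\operatorname{tr}CC^\dagger|+\operatorname{tr}(CC^\dagger)^2$. By (13), this event has probability $O\big(n^2/(M\varepsilon^2\delta^2)\big)$.

For large $c$, each of these probabilities is at most $\delta/10$. For the second, use $\ln^2M\lesssim M^{1/6}$.

Outside the excluded events, $x_G\le4/\sqrt\delta$, and so $|\sqrt D-1|\,x_G\le t$. Equation (14) gives $\sqrt{Y_{P_C}}=\sqrt D\,x_G$. Hence $|\sqrt{Y_P}-x|\le3t$, and

$$|Y_P-x^2|\le3t(2x+3t)<\varepsilon/2 .$$

Altogether, $|\tilde Y-x^2|\le\varepsilon$ except with probability at most $7\delta/10$, plus the negligible error from finite precision. ∎

The Permanent-of-Gaussians Conjecture states that estimating $\operatorname{Per}X$ to relative error $\varepsilon$, with probability $1-\delta$, is $\#\mathsf P$-hard. Aaronson and Arkhipov showed that this problem is polynomial-time equivalent to $|\mathrm{GPE}|_\pm^2$ if the permanent anticoncentrates [4]. The recent preprint [11] proves the required bound,

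$$\Pr\big[\,|\operatorname{Per}X|\le a\sqrt{n!}\,\big]\lesssim na^2 .$$

With Toda's theorem [19], we obtain the following.

**Corollary.** *Under the Permanent-of-Gaussians Conjecture, a classical sampler as in Theorem 3 implies $\mathsf P^{\#\mathsf P}=\mathsf{BPP}^{\mathsf{NP}}$. The polynomial hierarchy then collapses to its third level.*

For a stricter notion of simulation, the conjecture can be dropped.

**Proposition.** *Suppose a polynomial-time classical sampler reproduces every photon-counting probability to within a factor of $2$, for every admissible motion (4) with $K=1$ and rational $f_s$. Then the polynomial hierarchy collapses.*

*Proof.* Let $T$ be an $n\times n$ integer matrix with entries bounded by $H\ge1$. Take $j_a=2a-1$ and $k_b=2nb$. The sums $j_a+k_b$ are odd, distinct and at most $3n^2$. Set $f_{j_a+k_b}=\lambda T_{ab}$, with no other tones.

Theorem 1 with $M=1$ and $\eta=27n^8H\lambda$ shows that the entries of $B/\lambda$ and $B^f/\lambda$ differ by $O(n^{16}H^2\lambda)$. The hafnian for this outcome has at most $(2n)!$ terms of degree $n$. For $\lambda=2^{-\mathrm{poly}(n,\log H)}$ it therefore equals

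$$\lambda^n\Big(\prod_a\sqrt{j_ak_a}\;\operatorname{Per}T+r\Big),\qquad|r|\le1/100,$$

and the determinant factor in (3) exceeds $0.99$. Since $\operatorname{Per}T$ is an integer, Stockmeyer counting either detects that it vanishes or approximates its square within a constant factor. That task is $\#\mathsf P$-hard [4]. ∎

## Discussion

We have shown that the DCE of a single perfect mirror is already a hard sampling problem, in the same sense as standard boson sampling. This establishes the hardness of randomized DCE anticipated in [3], in a simpler system and with all dynamical errors bounded. The second resonator, the addressing of mode pairs and the gate sequence are all unnecessary. The mirror creates the pairs, and counting them by frequency supplies the interference. Relativistic speed is also unnecessary. The speed is $O(\sqrt{n\ln M/M})$ for two round trips and falls as $1/K$ for longer motions.

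The simplification has a price. At fixed $\varepsilon$ and $\delta$ we use $O(n^3\log n)$ random parameters, compared with $\Theta(n^4)$ in [7]. But our spectral width is of order $n^3$ modes, compared with $n^2$ there, and the device is not a freely programmable interferometer. Our embedding needs at least about $n^2$ tones, one for each matrix entry. Whether the exponent $3$ can be lowered toward $2$ is open.

The results are asymptotic. They assume a lossless cavity, a mirror that reflects across the whole band, an initial vacuum and ideal mode-resolved counting. As in [4], the approximate-sampling statement concerns inverse-polynomial error and rests on the unproved Permanent-of-Gaussians Conjecture. Extending it to the dispersive and lossy boundary of a real SQUID remains to be done.
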